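\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{The Functional Equation of Poincar\'e Invariant Mechanical Systems:\\
All Locally Integrable Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find every locally integrable solution, on a punctured interval about the origin, of
\begin{equation*}
\sum_{i=1}^{n+1}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=0,\qquad n\geq2.
\end{equation*}
The even solutions are those of Ruijsenaars and Schneider and of Byatt-Smith and Braden. This proves a conjecture of the latter authors, and shows that neither analyticity nor a double pole need be assumed. The remaining solutions are Weierstrass functions twisted by a character whose order divides $n+1$, together with a few elementary functions.
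\end{abstract}

\begin{flushleft}
\textbf{AMS Subject Classification}: Primary 39B32, 39B22, 30D05, 33E05

\textbf{Key Words}: Functional Equation, Mechanics, Elliptic Functions
\end{flushleft}

\section{Introduction}

For an even function $f$, the equation
\begin{equation}
\sum_{i=1}^{n+1}\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=0,\qquad n\geq2,
\label{eq}
\end{equation}
expresses the Poincar\'e invariance of a system of $n+1$ particles on the line (see \S2). When $n=2$ and $f$ is even it is equivalent to
\begin{equation}
\begin{vmatrix}1&1&1\\ f(u)&f(v)&f(w)\\ f'(u)&f'(v)&f'(w)\end{vmatrix}=0,\qquad u+v+w=0.
\label{det}
\end{equation}
Buchstaber and Perelomov \cite{BP} found the analytic solutions of (\ref{det}), and Braden and Byatt-Smith \cite{BBS1} the three times differentiable ones.

Ruijsenaars and Schneider \cite{RS} showed that $a+b\wp$ satisfies (\ref{eq}) for every $n$. Byatt-Smith and Braden \cite{BSB} discovered that for odd $n$ there are three more even solutions,
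\begin{equation}
h_1=\sqrt{(\wp-e_2)(\wp-e_3)},\quad h_2=\sqrt{(\wp-e_1)(\wp-e_3)},\quad h_3=\sqrt{(\wp-e_1)(\wp-e_2)}.
\label{h}
\end{equation}
Their main theorem, obtained with Fourier transforms, concerns even meromorphic functions whose real singularities are either one double pole at the origin or, for a function with a real period, double poles at the multiples of that period. It states that in this class there are no solutions besides multiples of those above and their degenerations. For $n=2,3$ they needed only that $f$ be even and meromorphic with a double pole at the origin, and they conjectured that this also suffices for $n\geq4$.

We prove the conjecture, and we remove its three remaining hypotheses: meromorphy, the double pole and evenness. Two definitions are needed to state the results.

\begin{defn}
For $0<L\leq\infty$ let $J_L=\{t\in\mathbb R:0<|t|<L\}$ and
$$\Omega_L=\{x\in\mathbb R^{n+1}:x_i-x_j\in J_L\text{ for all }i\neq j\}.$$
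A \emph{solution on $J_L$} is a locally integrable function $f:J_L\to\mathbb C$ satisfying (\ref{eq}) in the sense of distributions on $\Omega_L$. Functions equal almost everywhere are identified.
\end{defn}

Each product in (\ref{eq}) is locally integrable, because its $n$ arguments are independent variables. Nothing is assumed about $f$ as $t\to0$, and nothing is imposed where two of the $x_i$ coincide.

\begin{defn}
Let $\Lambda$ be a discrete subgroup of $\mathbb C$. Put $\wp_\Lambda(z)=z^{-2}$ if $\Lambda=\{0\}$, put $\wp_\Lambda(z)=(\pi/\omega)^2/\sin^2(\pi z/\omega)$ if $\Lambda=\mathbb Z\omega$, and let $\wp_\Lambda$ be the Weierstrass function if $\Lambda$ has rank two. For a character $\chi:\Lambda\to\mathbb C^*$ of finite order, with kernel $\Lambda_0$, put
$$\wp_{\Lambda,\chi}(z)=\sum_{\omega\in\Lambda/\Lambda_0}\chi(\omega)\,\wp_{\Lambda_0}(z-\omega).$$
\end{defn}

The poles of $\wp_{\Lambda,\chi}$ are the points of $\Lambda$, and
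\begin{equation}
\wp_{\Lambda,\chi}(z)=z^{-2}+O(1)\quad(z\to0),\qquad
\wp_{\Lambda,\chi}(z+\omega)=\chi(\omega)\wp_{\Lambda,\chi}(z)\quad(\omega\in\Lambda).
\label{quasi}
\end{equation}
In the two theorems below $n\geq2$ and $0<L\leq\infty$ are fixed, $a,b\in\mathbb C$ are arbitrary, and $\Lambda$ is any discrete subgroup not meeting $J_L$.

\begin{thm}\label{even}
The even solutions of (\ref{eq}) on $J_L$ are:\newline
a) for even $n$, the functions $a+b\wp_\Lambda$;\newline
b) for odd $n$, these and the functions $b\wp_{\Lambda,\chi}$ with $\chi$ of order two.
\end{thm}

If $\Lambda$ has rank two, its three characters of order two give the functions (\ref{h}). Indeed each $h_\alpha$ has its poles on $\Lambda$ and satisfies (\ref{quasi}) for one such character \cite{WW}, so Liouville's theorem identifies it. If $\Lambda=\mathbb Z\omega$ we obtain $(\pi/\omega)^2\cos(\pi z/\omega)/\sin^2(\pi z/\omega)$. Theorem \ref{even} is the even part of the following complete list, which also explains the role of the parity of $n$.

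\begin{thm}\label{main}
The solutions of (\ref{eq}) on $J_L$ are exactly:\newline
a) $a+b\wp_\Lambda$;\newline
b) $b\wp_{\Lambda,\chi}$, where $\chi\neq1$ and $\chi^{n+1}=1$;\newline
c) for $n=2$ only, $at^{-2}+bt$ and $a\sgn t+bt$;\newline
d) the step functions $a+b\sgn t$ and $b\,\eta^{\lfloor t/p\rfloor}$, where $\eta^{n+1}=-1$ and $p<L\leq2p$.
\end{thm}

(When $f$ is not even, (\ref{det}) and the case $n=2$ of (\ref{eq}) are different equations.) Restricting to the real axis and using the identity theorem gives the following, which contains the conjecture of \cite{BSB}.

\begin{cor}
Let $f$ be holomorphic in a punctured disc about the origin and satisfy (\ref{eq}). Then $f$ is $a+b\wp_\Lambda$, or $b\wp_{\Lambda,\chi}$ with $\chi^{n+1}=1$, or $n=2$ and $f=az^{-2}+bz$. If $f$ is even, then it is $a+b\wp_\Lambda$, or $n$ is odd and $f=b\wp_{\Lambda,\chi}$ with $\chi$ of order two.
\end{cor}

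Several ingredients of the proof have antecedents. Obtaining differential equations by letting $n$ of the variables coalesce is Method 2 of \cite{BSB}, used there for $n=2,3$. Cancellation of poles was used in \cite{BBS2} to verify the solutions (\ref{h}). Characters of finite order, and the residue argument of \S7, are familiar from elliptic genera of level $N$ \cite{HBJ}, where they solve the analogue of (\ref{eq}) without derivatives (see also \cite{Bu}). Gaining regularity by integration is a standard device for functional equations \cite{Ja}. Our starting point is that, once $n-1$ variables have been averaged out, suitable linear combinations of (\ref{eq}) reduce to the linear equation $(fB)'=C$.

In \S2 we record the consequence for mechanics. The linear equation is derived in \S3, and in \S4 it is used to show that a solution is either elementary near the origin or meromorphic there with a double pole. The meromorphic solutions are determined in \S5. In \S6 we pass from a neighbourhood of the origin to all of $J_L$. In \S7 we check that the listed functions are solutions and complete the proofs.

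\section{The Mechanical Systems}

Let $F$ be even and continuously differentiable on $J_L$, and let $\{x_i,p_j\}=\delta_{ij}$. The ansatz of \cite{RS} for the energy, momentum and boost is
$$\mathcal H=\sum_{i=1}^{n+1}\cosh p_i\prod_{j\neq i}F(x_i-x_j),\qquad
\mathcal P=\sum_{i=1}^{n+1}\sinh p_i\prod_{j\neq i}F(x_i-x_j),\qquad
\mathcal B=-\sum_{i=1}^{n+1}x_i.$$
One has $\{\mathcal H,\mathcal B\}=\mathcal P$ and $\{\mathcal P,\mathcal B\}=\mathcal H$ for any $F$, while $2\{\mathcal H,\mathcal P\}$ is the left side of (\ref{eq}) with $f=F^2$. Theorem \ref{even} therefore determines all the invariant systems of this form.

\begin{cor}
The functions $\mathcal H,\mathcal P,\mathcal B$ obey the Poincar\'e algebra on $\Omega_L\times\mathbb R^{n+1}$ if and only if $F^2$ is one of the functions of Theorem \ref{even}.
\end{cor}

In particular, Poincar\'e invariance alone forces a nonconstant $F^2$ to be analytic and to have an inverse square singularity at collisions. We do not address the question, raised in \cite{BBS2}, of whether the systems built from (\ref{h}) are integrable.

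\section{The Averaging Method}

From now on $f$ is a solution on $J_L$, $g(t)=f(-t)$ and $m=n-1$. Note that $g$ and the constant multiples of $f$ are also solutions.

Call the $n+1$ variables $z,x,s_1,\dots,s_m$ and put $z=x+t$. For differentiable $f$, equation (\ref{eq}) reads
\begin{equation}
\partial_t\big[f(t)B(x+t)\big]-B(x)g'(t)+B'(x)g(t)=C(x+t,x),
\label{two}
\end{equation}
where
\begin{equation}
B(y)=\prod_{j=1}^mf(y-s_j),\qquad
C(z,x)=-\sum_{j=1}^m\frac{\partial}{\partial s_j}\Big[f(s_j-z)f(s_j-x)\prod_{l\neq j}f(s_j-s_l)\Big].
\label{point}
\end{equation}
For a general solution we average over the $s_j$. Let $T\subset J_L$ be open, and let $\varphi_1,\dots,\varphi_m\in C_c^\infty(\mathbb R)$ be such that $(t,0,s_1,\dots,s_m)\in\Omega_L$ whenever $t\in T$ and $s_j\in\supp\varphi_j$. The convolution $f_j=f*\varphi_j$ is defined and smooth on $T$, near $0$, and near $\supp\varphi_l$ for $l\neq j$. In place of (\ref{point}) we put
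\begin{equation}
B=\prod_{j=1}^mf_j,\qquad w=\sum_{j=1}^m\varphi_j'\prod_{l\neq j}f_l,\qquad
C(t)=\int f(s-t)f(s)w(s)\,ds.
\label{avg}
\end{equation}
Locally $C$ is a convolution of two integrable functions, so it is locally integrable.

\begin{lem}\label{lin}
With $B$ and $C$ given by (\ref{avg}) we have, as distributions on $T$,
\begin{equation}
(fB)'-B(0)g'+B'(0)g=C.
\label{key}
\end{equation}
\end{lem}

\pf{Lemma \ref{lin}}
Let $t$ range over a relatively compact open subset of $T$ and $x$ over a small neighbourhood of $0$. Test (\ref{eq}) against $\psi(t,x)\prod_j\varphi_j(s_j)$. By Fubini's theorem we obtain (\ref{two}) as an identity of distributions in $(t,x)$, with $B$ as in (\ref{avg}) and with right side $\int f(s-t)f(s)w(s+x)\,ds$. Both sides are continuous functions of $x$ with values in the distributions in $t$. We may therefore set $x=0$.
\done

For $0<\epsilon<L/2$, consider all choices of $\varphi_1,\dots,\varphi_m$ with disjoint supports in $J_\epsilon$. For each choice, $B$ and $C$ are defined in a full neighbourhood of $t=0$. Let $\mathcal V_\epsilon$ be the linear span of the resulting pairs of germs $(B,C)$. Equation (\ref{key}) is linear in $(B,C)$, so it holds for every member of $\mathcal V_\epsilon$ in a punctured neighbourhood of $0$.

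For small $t$, the formulae for $B(t)$ and $C(t)$ involve translates of $f$ by $t$ only on a compact subset of $J_\epsilon$. Hence the members of $\mathcal V_\epsilon$ have the following properties near $0$.
\begin{itemize}
\item[(R1)] $B$ is smooth and $C$ is integrable.
\item[(R2)] If $f$ is $C^k$ on $J_\epsilon$, where $k\geq0$, then $C$ is $C^k$.
\item[(R3)] If $f$ is real analytic on $J_\epsilon$, then $B$ and $C$ are real analytic.
\end{itemize}

\begin{defn}
The solution $f$ is \emph{degenerate} if, for some $\epsilon$, the vectors $(B(0),B'(0),B''(0))$ with $(B,C)\in\mathcal V_\epsilon$ do not span $\mathbb C^3$.
\end{defn}

\section{Behaviour at the Origin}

We begin with the degenerate solutions.

\begin{lem}\label{deg}
If $f$ is degenerate then, near the origin, either $f=a+b\sgn t$, or $n=2$ and $f=a\sgn t+bt$.
\end{lem}

\pf{Lemma \ref{deg}}
There is a polynomial $P\neq0$ with $(P(\partial)B)(0)=0$ for all $(B,C)\in\mathcal V_\epsilon$. Let $I$ be $(0,\epsilon)$ or $(-\epsilon,0)$. We claim that $f$ is an exponential polynomial on $I$.

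We may suppose that $f\neq0$ on $I$, so that its support in $I$ is infinite. Given $y_0\in I$, choose $\varphi_2,\dots,\varphi_m$ with disjoint supports in $(-I)\setminus\{-y_0\}$ and with $f_j(0)\neq0$. Put $\beta=f_2\cdots f_m$, with $\beta=1$ if $m=1$. For every $\varphi_1$ supported close to $-y_0$, Leibniz' rule gives
$$\sum_k\frac{1}{k!}\big(P^{(k)}(\partial)\beta\big)(0)\;(f^{(k)}*\varphi_1)(0)=0.$$
Thus $f$ satisfies a linear differential equation with constant coefficients near $y_0$. Its leading coefficient is $\beta(0)$ times that of $P$, and so is not zero. Hence $f$ is an exponential polynomial near each point of $I$, and therefore on $I$.

Let $u$ and $v$ be the exponential polynomials that agree with $f$ and $g$ on $(0,\epsilon)$. For $x_1>\dots>x_{n+1}$, equation (\ref{eq}) is an identity between entire functions. Letting the last $n$ variables coalesce, and then the first $n$, we find
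\begin{equation}
(u^n)'=\alpha_1v'+\alpha_2v,\qquad(v^n)'=\alpha_3u'+\alpha_4u
\label{uv}
\end{equation}
for certain constants $\alpha_k$. Suppose that $u$ or $v$ contains a term in $e^{\lambda t}$ with $\lambda\neq0$, and take $|\lambda|$ maximal. Then $e^{n\lambda t}$ occurs on the left of one of these equations but not on the right. So $u$ and $v$ are polynomials. If the larger of their degrees is $d\geq1$, then $nd-1\leq d$, which forces $n=2$ and $d=1$.

In that case write $f=a_\pm+b_\pm t$ for $\pm t>0$. On the left of (\ref{eq}), the coefficients of $x_1-x_2$ and $x_2-x_3$ are
$$(b_+-b_-)(2b_++b_-)\qquad\text{and}\qquad(b_+-b_-)(b_++2b_-).$$
These vanish exactly when $b_+=b_-=b$, and the left side is then $3b(a_++a_-)$.
\done

The next lemma is the source of all the regularity.

\begin{lem}\label{reg}
Let $f$ be nondegenerate and put $Q(t)=t^2f(t)$. For each $k$, the function $Q$ is $C^k$ in some full neighbourhood of $0$, and $Q'(0)=0$. If $f$ is real analytic on some $J_\epsilon$, then $Q$ is analytic at $0$.
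\end{lem}

\pf{Lemma \ref{reg}}
For any $\epsilon<L/2$ there are pairs $(B_0,C_0)$ and $(B_2,C_2)$ in $\mathcal V_\epsilon$ with $B_0=1+O(t^3)$ and $B_2=t^2+O(t^3)$. For these pairs (\ref{key}) becomes
\begin{equation}
(fB_0-g)'=C_0,\qquad(fB_2)'=C_2.
\label{pair}
\end{equation}
The second equation gives $fB_2=\kappa_\pm+\int_0^tC_2$ for small $\pm t>0$, so $Q(t)\to\kappa_\pm$ as $t\to0\pm$. The first shows that $fB_0-g$ is bounded near $0$. Multiplying this function by $t^2$ we see that $\kappa_+=\kappa_-$. Calling the common value $\kappa$, we have on both sides of the origin
\begin{equation}
Q(t)=\frac{t^2}{B_2(t)}\Big(\kappa+\int_0^tC_2\Big).
\label{Q}
\end{equation}
The first factor is smooth, so $Q$ is continuous near $0$.

Suppose that $Q$ is $C^k$ near $0$. Then $f$ is $C^k$ on some $J_\epsilon$. We take the pairs from this $\mathcal V_\epsilon$, and (R2) and (\ref{Q}) show that $Q$ is $C^{k+1}$ near $0$. The first assertion follows by induction. The assertion about analyticity follows in the same way from (R3). Finally, $f-g=(fB_0-g)-f(B_0-1)$ is bounded near $0$, and so $Q'(0)=0$.
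\done

If $Q(0)=0$ then $f$ is $C^1$ in a full neighbourhood of the origin. There are very few such solutions.

\begin{lem}\label{smooth}
If $f$ is $C^1$ in a full neighbourhood of $0$ then, near $0$, either $f$ is constant, or $n=2$ and $f=bt$.
\end{lem}

\pf{Lemma \ref{smooth}}
By continuity (\ref{eq}) holds when some of the $x_i$ coincide. Taking them all equal gives $f(0)f'(0)=0$. Taking $x_1=t$ and the others zero gives
\begin{equation}
f^{n-1}f'=f(0)^{n-1}g'-(n-1)f(0)^{n-2}f'(0)\,g.
\label{c1}
\end{equation}

If $f(0)\neq0$ we normalise so that $f(0)=1$. Then $f'(0)=0$, and (\ref{c1}) integrates to $g=\phi(f)$, where $\phi(y)=(y^n+n-1)/n$. Replacing $t$ by $-t$ gives $f=\phi(g)$. The values of $f$ are thus roots of the polynomial $\phi(\phi(y))-y$, and so $f$ is constant.

If $f(0)=0$, then (\ref{c1}) gives $f=0$ unless $n=2$ and $b=f'(0)\neq0$. In this last case $ff'=-bg$ and $gg'=bf$, whence $f^3+g^3=0$. Since $g/f\to-1$ as $t\to0$, we have $g=-f$ near $0$, and then $f'=b$.
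\done

It remains to consider $Q(0)\neq0$, and we may take $Q(0)=1$.

\begin{lem}\label{ode}
Let $f$ be nondegenerate with $Q(0)=1$. Then near $0$ it is the restriction of a meromorphic function of the form $z^{-2}+O(1)$, and there are constants $c_k$ such that
\begin{equation}
(f^n)'=\sum_{k=0}^{2n-1}c_k\,g^{(k)},\qquad c_{2n-1}=\frac1{(2n-1)!}.
\label{de}
\end{equation}
\end{lem}

\pf{Lemma \ref{ode}}
Choose $\epsilon<L/2$ so that $Q$ is $C^{2n}$ on $(-\epsilon,\epsilon)$. Fix $x_{n+1}=z\in J_\epsilon$, let $x_1,\dots,x_n$ be small and distinct, and put
$$G(y)=g(z-y)\prod_{j=1}^nQ(y-x_j).$$
Because $Q(0)=1$ and $Q'(0)=0$, the sum of the first $n$ terms of (\ref{eq}) equals
$$\sum_{i=1}^n\frac{d}{dy}\bigg[\frac{G(y)}{\prod_{j\leq n,\,j\neq i}(y-x_j)^2}\bigg]_{y=x_i}.$$
This is the divided difference of $G$ at the $2n$ nodes $x_1,x_1,\dots,x_n,x_n$. By the Hermite--Genocchi formula \cite{dB}, it equals $1/(2n-1)!$ times an average of $G^{(2n-1)}$ over the convex hull of the nodes. Letting $x_1,\dots,x_n\to0$ in (\ref{eq}) we obtain
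$$(f^n)'(z)=-\frac1{(2n-1)!}\,\frac{\partial^{2n-1}}{\partial y^{2n-1}}\Big[g(z-y)Q(y)^n\Big]_{y=0},$$
which is (\ref{de}).

Equation (\ref{de}) and its image under $z\to-z$ express $g^{(2n-1)}$ and $f^{(2n-1)}$ as polynomials in lower derivatives of $f$ and $g$. Solutions of such a system are analytic. So $f$ is analytic on $J_\epsilon$, and by Lemma \ref{reg} $Q$ is analytic at $0$.
\done

\section{Meromorphic Solutions}

In this section $f=z^{-2}+O(1)$ is the meromorphic germ of Lemma \ref{ode}. By the identity theorem, (\ref{eq}) and (\ref{de}) hold for complex arguments and persist under continuation. We use (\ref{two}) with the unaveraged functions (\ref{point}).

\begin{lem}\label{cont}
The germ $f$ extends to a meromorphic function on $\mathbb C$.
\end{lem}

\pf{Lemma \ref{cont}}
Suppose that $f$ is meromorphic in $|z|<R$, and fix $x$ with $|x|=R/2$. For generic $s_j$ with $|s_j|<R/4$, the functions $B(z)$ and $C(z,x)$ are meromorphic in $|z|<3R/4$. Moreover $B$ is regular at $x$ and has a pole at $s_1$.

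As $s_1$ can take uncountably many values, the functions $B$ span a space of infinite dimension. This space therefore contains linearly independent $B_1,B_2$ with $B_k(x)=B_k'(x)=0$. Let $C_1,C_2$ be the corresponding linear combinations of the functions $C(\cdot,x)$. Then (\ref{two}) gives $\partial_z[f(z-x)B_k(z)]=C_k(z)$ for $k=1,2$, whence
$$f(z-x)=\frac{B_1C_2-B_2C_1}{B_1B_2'-B_2B_1'}(z).$$
The denominator is not identically zero, so $f$ continues to the disc with centre $-x$ and radius $3R/4$. As $x$ varies these discs cover $|z|<5R/4$. All of them contain the origin, so the continuations agree. Repeating the step proves the lemma.
\done

\begin{lem}\label{poles}
The poles of $f$ form a discrete subgroup $\Lambda$ of $\mathbb C$. There is a character $\chi$ of $\Lambda$ with $\chi^{n+1}=1$ such that $f(z+\omega)=\chi(\omega)f(z)$ for all $\omega\in\Lambda$.
\end{lem}

\pf{Lemma \ref{poles}}
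Let $\omega\neq0$ be a pole of $f$, and let $r$ be the larger of the pole orders of $f$ and $g$ at $\omega$. Let $\alpha$ and $\beta$ be the coefficients of $(t-\omega)^{-r}$ in $f(t)$ and $g(t)$; they are not both zero. For generic $x$ and $s_j$, both $B(x+t)$ and $C(x+t,x)$ are regular at $t=\omega$. The coefficient of $(t-\omega)^{-r-1}$ in (\ref{two}) gives $\alpha B(x+\omega)=\beta B(x)$. Hence $\alpha\beta\neq0$ and
$$\prod_{j=1}^{n-1}\frac{f(x+\omega-s_j)}{f(x-s_j)}=\frac\beta\alpha.$$
The $s_j$ are independent, so $f(z+\omega)/f(z)$ is a constant $\chi(\omega)$, with $\chi(\omega)^{n-1}=\beta/\alpha$.

It follows that $f(\omega+\tau)=\chi(\omega)f(\tau)$ and $g(\omega+\tau)=\chi(\omega)^{-1}f(-\tau)$. Thus $r=2$, $\alpha=\chi(\omega)$ and $\beta=\chi(\omega)^{-1}$, and so $\chi(\omega)^{n+1}=1$.

Conversely, if $f(z+\omega)/f(z)$ is constant then $\omega$ is a pole. The set of such $\omega$ is a group, on which the constant is multiplicative.
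\done

By (\ref{quasi}) and Lemma \ref{poles}, the function $E=f-\wp_{\Lambda,\chi}$ is entire and satisfies $E(z+\omega)=\chi(\omega)E(z)$.

\begin{lem}\label{growth}
Either $E$ is constant, or $n=2$, $\Lambda=\{0\}$ and $E$ has degree one.
\end{lem}

\pf{Lemma \ref{growth}}
The function $|E|$ is $\Lambda$-periodic, so Liouville's theorem settles the case of rank two. Otherwise, after rescaling $z$ and $f$, we have $\Lambda=\{0\}$ or $\Lambda=\mathbb Z$. Put $\nu(z)=|z|$ in the first case and $\nu(z)=|\operatorname{Im}z|$ in the second, and let
$$M(r)=1+\sup_{\nu(z)\leq r}|E(z)|<\infty.$$
Below, $K$ denotes constants independent of $r\geq1$ and of $\delta\in(0,1]$.

The function $\wp_{\Lambda,\chi}$ and each of its derivatives are bounded on $\nu\geq1$. Applying Cauchy's estimates to $E$, we see that the right side of (\ref{de}) is at most $K\delta^{-2n}M(r+\delta)$ in modulus on $1\leq\nu\leq r$. Now integrate (\ref{de}) along radial or vertical segments starting from $\nu=1$, where $f$ is bounded. This bounds $|f|^n$ on $1\leq\nu\leq r$ and gives
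$$M(r)^n\leq K\,r\,\delta^{-2n}M(r+\delta).$$
Apply this inequality along the sequence $r_j=r+1-2^{-j}$:
$$\log M(r_{j-1})\leq\frac1n\Big(\log\big(K(r+1)\big)+2nj\log2+\log M(r_j)\Big),\qquad j\geq1.$$
Since $M(r_j)\leq M(r+1)$, iteration yields
$$\log M(r)\leq\sum_{j\geq1}n^{-j}\Big(\log\big(K(r+1)\big)+2nj\log2\Big)=\frac{\log(r+1)}{n-1}+O(1).$$
Hence $E$ is a polynomial of degree at most $1/(n-1)$. If $\Lambda=\mathbb Z$ it is constant, because $|E|$ is periodic.
\done

A constant $E$ must vanish if $\chi\neq1$. To deal with the exceptional case, observe that for any $f=z^{-2}+O(1)$,
\begin{equation}
\frac{\partial}{\partial x_i}\prod_{j\neq i}f(x_i-x_j)=\operatorname*{Res}_{z=x_i}\ \prod_{j=1}^{n+1}f(z-x_j).
\label{res}
\end{equation}
For $n=2$ and $f=z^{-2}+a+bz$, the left side of (\ref{eq}) is therefore the coefficient of $1/z$ in the expansion of this product at infinity. Only the terms with exactly one factor $(z-x_i)^{-2}$ contribute, and they give
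\begin{equation}
\sum_{i=1}^3\big(2ab+b^2(3x_i-x_1-x_2-x_3)\big)=6ab.
\label{six}
\end{equation}
So $f$ is a solution exactly when $ab=0$. Combining this with Lemmas \ref{deg}--\ref{growth}, we have proved the local form of the classification.

\begin{thm}\label{local}
Every solution agrees near the origin with one of the following functions $f_0$:\newline
1. $a+b\wp_\Lambda$ or $b\wp_{\Lambda,\chi}$ with $\chi^{n+1}=1$, where $b\neq0$; or, if $n=2$, $at^{-2}+bt$ with $a\neq0$;\newline
2. if $n=2$, $a\sgn t+bt$ with $b\neq0$;\newline
3. a function equal to a constant $a_+$ for $t>0$ and to a constant $a_-$ for $t<0$.
\end{thm}

\section{The General Case}

Let $f_0$ be as in Theorem \ref{local}, and put $g_0(t)=f_0(-t)$. Let $R\leq L$ be the largest number such that $f=f_0$ on $J_R$.

\begin{lem}\label{prop}
In cases 1 and 2 of Theorem \ref{local} we have $R=L$.
\end{lem}

\begin{lem}\label{step}
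In case 3, if $R<L$, then $L\leq2R$ and $f=b\,\eta^{\lfloor t/R\rfloor}$ on $J_L$, with $\eta^{n+1}=-1$.
\end{lem}

\pf{Lemma \ref{prop}}
Suppose that $R<L$. Since $f$ is locally integrable, $f_0$ has no pole with $t$ real and $0<|t|\leq R$. By analytic continuation, $f_0$ is a solution on $J_{L'}$ for some $L'>R$.

Apply Lemma \ref{lin} to $f$ and to $f_0$, with the $\varphi_j$ having disjoint supports in $(0,R)$ and with $T$ a small interval about $R$. Then $B$ and $C$ involve only values on $J_R$, so they are the same for both functions. The differences $u=f-f_0$ and $v=g-g_0$ vanish on $(0,R)$ and satisfy
\begin{equation}
(uB)'-B(0)v'+B'(0)v=0\quad\text{on }T.
\label{hom}
\end{equation}

In case 1, concentrate all the $\varphi_j$ near a point $s\in(0,R)$, each with integral one. The vector $(B(R),B(0))$ then approximates $(f_0(R-s)^m,f_0(-s)^m)$. The ratio of these two entries tends to $0$ as $s\to0$ and to $\infty$ as $s\to R$. So there are two choices of $B$ giving linearly independent vectors, and near $R$ the two equations (\ref{hom}) can be solved for $u'$ and $v'$. The result is a homogeneous linear system with smooth coefficients. Hence $u=v=0$ near $R$.

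In case 2, take $\int\varphi_1=1$ and put $\sigma=\int s\varphi_1(s)\,ds$. Then (\ref{hom}) reads
$$(a+bt-b\sigma)u'+(a+b\sigma)v'+b(u+v)=0.$$
Using two values of $\sigma$ we get $u'=v'$, and so $u=v$. Then $\big((2a+bt)^2u\big)'=0$, and again $u=v=0$ near $R$.

In both cases this contradicts the maximality of $R$.
\done

\pf{Lemma \ref{step}}
In (\ref{eq}) take $x_{n+1}>x_1>\dots>x_n$ with $x_1-x_n<R$. Put $y_j=x_{n+1}-x_j$ and $A_i=a_-^{i-1}a_+^{n-i}$. The equation says that $\prod_jf(y_j)-\sum_iA_ig(y_i)$ is annihilated by $\sum_j\partial/\partial y_j$. Each line in the direction $(1,\dots,1)$ that meets our region enters it where all $y_j<R$. Therefore
\begin{equation}
\prod_{j=1}^nf(y_j)-a_+^n=\sum_{i=1}^nA_i\big(g(y_i)-a_-\big)
\label{alg}
\end{equation}
almost everywhere in the region.

Average (\ref{alg}) over the boxes $\prod_j[y_j+j\delta,y_j+(j+1)\delta]$ and let $\delta\to0$. This shows that it holds whenever $y_1\leq\dots\leq y_n$ are Lebesgue points of both $f$ and $g$ in $(0,L)$ with $y_n-y_1<R$. Only such points are considered below. All these statements remain true when $(f,a_+)$ and $(g,a_-)$ are interchanged.

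Let $R'=\min(2R,L)$ and $y\in(R,R')$. In (\ref{alg}) take $y_1,\dots,y_{k-1}$ just below $R$ and the others equal to $y$. Subtract the same equation with $y_k$ also just below $R$. This gives
\begin{equation}
a_+^{k-1}f(y)^{n-k}\big(f(y)-a_+\big)=A_k\big(g(y)-a_-\big),\qquad1\leq k\leq n.
\label{jump}
\end{equation}
If $a_+=0$, the case $k=1$ gives $f(y)=0$. The interchanged equations for $k=1$ and $k=n$ then give $g(y)=a_-$, contrary to the maximality of $R$. In the same way $a_-\neq0$. We normalise so that $a_+=1$ and write $a_-=\eta^{-1}$, so that $A_k=\eta^{1-k}$.

By the case $k=n$, we have $f(y)\neq1$ if and only if $g(y)\neq\eta^{-1}$. Call such a point $y$ \emph{exceptional}. By maximality there are exceptional points arbitrarily close to $R$. At any of them, the cases $k=n-1$ and $k=n$ give $f(y)=\eta$, and the interchanged equations give $g(y)=\eta^{-2}$. Thus $\eta\neq1$, and the case $k=n$ becomes
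\begin{equation}
\eta-1=A_n(\eta^{-2}-\eta^{-1}),\qquad\text{that is,}\qquad\eta^{n+1}=-1.
\label{eta}
\end{equation}
Suppose that $y<y'<R'$, with $y$ exceptional and $y'$ not. Take $y_{n-1}=y$, $y_n=y'$ and any remaining $y_j$ just below $R$. Then (\ref{alg}) gives $\eta-1=A_{n-1}(\eta^{-2}-\eta^{-1})$, which contradicts (\ref{eta}) since $A_{n-1}\neq A_n$. So all points are exceptional, and $f=\eta^{\lfloor t/R\rfloor}$ on $J_{R'}$.

Finally, suppose that $L>2R$, and let $0<\delta<\min(R,L-2R)$. Apply Lemma \ref{lin} with $T$ a small interval about $R$. Take $\varphi_2,\dots,\varphi_m$ with integral one and disjoint supports in $(0,R)$, and take any $\varphi_1$ supported in $(-R-\delta,-R)$ or in $(2R,2R+\delta)$. Since $C$ is a function, the point mass at $R$ on the left of (\ref{key}) must vanish:
$$(\eta-1)B(R)=(\eta^{-2}-\eta^{-1})B(0).$$
Here $B(R)=f_1(R)$ and $B(0)=\eta^{2-n}f_1(0)$, so (\ref{eta}) gives $f_1(R)=\eta f_1(0)$. Hence $f(R-s)=\eta f(-s)$ almost everywhere on both intervals. It follows that $f=\eta^2$ and $g=\eta^{-3}$ on $(2R,2R+\delta)$.

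Now write down (\ref{alg}) with all the $y_j$ just below $2R$, and again with $y_n$ moved just above $2R$. The difference is
$$\eta^{n-1}(\eta^2-\eta)=\eta^{1-n}(\eta^{-3}-\eta^{-2}),$$
that is, $\eta^{2n+2}=-1$. This contradicts (\ref{eta}), and so $L\leq2R$.
\done

\section{New Solutions}

Theorem \ref{local} and Lemmas \ref{prop} and \ref{step} show that every solution appears in the list of Theorem \ref{main}. Local integrability excludes poles in $J_L$. It remains to check that the listed functions are solutions.

Let $f=a+\wp_{\Lambda,\chi}$, where $\chi^{n+1}=1$, and where $a=0$ unless $\chi=1$. By (\ref{quasi}) the function $\Pi(z)=\prod_{j=1}^{n+1}f(z-x_j)$ is $\Lambda$-periodic. By (\ref{res}) the left side of (\ref{eq}) is the sum of its residues modulo $\Lambda$, and this sum vanishes in each rank.
\begin{itemize}
\item In rank two, $\Pi$ is elliptic.
\item In rank one, $\Pi$ tends to $a^{n+1}$ at both ends of a period strip.
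\item In rank zero, $\Pi=a^{n+1}+O(z^{-2})$ at infinity.
\end{itemize}
Taking constant multiples gives a) and b). The functions c) were checked in (\ref{six}) and in the proof of Lemma \ref{deg}, and $a+b\sgn t$ is clearly a solution.

For $f=\eta^{\lfloor t/p\rfloor}$ on $J_L$ with $p<L\leq2p$ we have
$$f'=(\eta-1)\big(\delta(t-p)+\eta^{-2}\delta(t+p)\big).$$
On the hyperplane $x_i-x_j=p$ we have $f(x_i-x_l)=\eta f(x_j-x_l)$. The two terms of (\ref{eq}) supported there therefore add up to
$$(\eta-1)(\eta^{n-1}+\eta^{-2})\,\delta(x_i-x_j-p)\prod_{l\neq i,j}f(x_j-x_l)=0.$$
This proves Theorem \ref{main}.

Since $\wp_{\Lambda,\chi}(-z)=\wp_{\Lambda,\chi^{-1}}(z)$, a nonzero function of type b) is even exactly when $\chi$ has order two. This is compatible with $\chi^{n+1}=1$ exactly when $n$ is odd. The even functions of types c) and d) are already of type a). Theorem \ref{even} follows.

Characters of order greater than two give solutions for every $n\geq2$ that are not even. For example, $\Lambda=i\pi\mathbb Z$ gives the real functions
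$$f(t)=-\frac{d}{dt}\,\frac{e^{\lambda t}}{\sinh t},\qquad\lambda=\frac{2r}{n+1}-1,\quad r=1,\dots,n.$$
Only $\lambda=0$ gives an even function, and this is the solution $\cosh t/\sinh^2t$ of \cite{BSB}.

Theorem \ref{main} becomes false if locally integrable functions are replaced by measures. For $n=2$ it was noted in \cite{BSB} that $\delta(t)$ is a solution. More generally, let $f=\sum_{k\in\mathbb Z}\zeta^k\delta(t-kp)$ with $\zeta^{n+1}=1$. The $n+1$ products in (\ref{eq}) are then one and the same measure, which is invariant under simultaneous translation of the $x_i$. So (\ref{eq}) holds. We have not classified the solutions that are not functions.

\end{document}
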